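\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ord}{\operatorname{ord}}

\title{On Poncelet polygons whose perimeter centroid moves on a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schwartz and Tabachnikov proved that the vertex and area centroids of Poncelet
$n$-gons between nested ellipses move on ellipses, and noted that the perimeter
centroid in general does not. For every $n$ we find all pairs for which it moves
on a conic. For all other pairs the degree of its locus is exponential in $n$.
We also prove, for nested ellipses, the conjecture of Garcia and Reznik that the
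incenter of Poncelet triangles traces a non-degenerate conic only in the confocal case.

The proofs start from a formula for the side lengths which involves the square
root of a Blaschke product composed with an elliptic function. Its branch points
give sign changes of the lengths that preserve every algebraic equation of the
locus. We show that no real quadratic equation survives all of them.
\end{abstract}

\section{Introduction}\label{sec.intro}

Let $\gamma$ and $\Gamma$ be ellipses (circles included), with $\gamma$ in the
interior of $\Gamma$. A \emph{Poncelet $n$-gon} is a closed polygon with $n\ge3$
distinct vertices on $\Gamma$ and with sides tangent to $\gamma$. It may wind
around $\gamma$ several times. We assume throughout that such a polygon exists.
By Poncelet's theorem, every point of $\Gamma$ is then a vertex of one; see the
books \cite{DGSV,Fl}.

A polygon has three natural centers of mass, according to whether the mass sits
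in its vertices, its area or its sides. Schwartz and Tabachnikov
\cite[Theorem~1]{ST} showed that over a Poncelet family each of the first two
either is fixed or traces an ellipse homothetic to $\Gamma$. (Area is counted with
sign and multiplicity.) Chavez-Caliz \cite{CC} proved that the circumcenter of
mass moves on a conic as well. These points are rational functions of the vertices.
This is not so for the \emph{perimeter centroid}
\[
G=\frac{\sum_k l_km_k}{\sum_k l_k},
\]
where $l_k$ are the lengths of the sides and $m_k$ their midpoints, and it is
pointed out in \cite{ST} that its locus is in general not a conic.

Sometimes it is one, for instance for triangular billiard orbits in an ellipse,
where $G$ is the Spieker center \cite{GKR}. Several other families of triangles
are compared in \cite{GR}, and experiments with quadrilaterals and pentagons
are reported in \cite{GHR}. Our main result gives the complete list.
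By a \emph{conic} we mean the zero set of a non-zero real polynomial of degree at
most two, so that a fixed point also lies on a conic.

\begin{thm}\label{thm.main}
The perimeter centroids of the Poncelet $n$-gons lie on a conic if and only if
at least one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $\gamma$ is a circle;
\item[\rm(b)] $\gamma$ and $\Gamma$ are confocal;
\item[\rm(c)] $\gamma$ and $\Gamma$ are concentric and $n$ is even.
\end{itemize}
\end{thm}

In the experiments of \cite{GHR}, $\Gamma$ is a circle centered at a focus of a
non-circular ellipse $\gamma$. By Theorem~\ref{thm.main}, the ellipses observed
there are only approximate. For large $n$, all loci outside our list have very
high degree.

\begin{thm}\label{thm.degree}
If none of {\rm(a), (b), (c)} holds, then the least degree $d$ of an algebraic
curve containing all perimeter centroids satisfies
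$2^{n/6-3}<d\le n\,2^{n+3}$.
\end{thm}

The incenter of a triangle involves the same square roots. Romaskevich \cite{Ro}
proved that it traces an ellipse if $\gamma$ and $\Gamma$ are confocal and not
circles; for explicit equations see Garcia \cite{Ga}. Garcia and Reznik
\cite[Conjecture~1]{GR} conjectured that the incenter or the excenters trace a
non-degenerate conic only for confocal pairs. For the incenter and pairs of
ellipses the conjecture is repeated in \cite[Conjecture~3]{HLGR}. For the
excenters one has to allow the classical case of two circles. Among nested
ellipses there is no further exception.

\begin{thm}\label{thm.incenter}
Let $n=3$. The incenters lie on a conic if and only if the ellipses are confocal
or $\gamma$ is a circle; in the latter case the incenter is fixed. The excenters
lie on a conic if and only if the ellipses are confocal or both are circles.
\end{thm}

An example at the end of the paper shows that this fails for ellipses which
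are not nested.

\section{Jacobi, Pl\"ucker and Blaschke}\label{sec.JPB}

Here we parametrize the polygons and derive a formula for their side lengths.
The tools are classical, but we need them in a particular form.

The equations of two nested ellipses can be diagonalized simultaneously. So there
is a real projective map $\Phi$ which takes
\[
\gamma_0:\ x^2+y^2=1,\qquad \Gamma_0:\ x^2/a^2+y^2/b^2=1,\qquad 1<a\le b,
\]
to $\gamma$ and $\Gamma$ and preserves orientation inside $\Gamma_0$. For a
concentric pair we take $\Phi$ affine. The tangents
$x\cos\varphi+y\sin\varphi=1$ of $\gamma_0$ with parameters $\varphi$ and $\psi$
meet on $\Gamma_0$ if and only if
\begin{equation}\label{eq.jacobi}
\cos(\varphi-\psi)-(a^{-2}-b^{-2})\cos(\varphi+\psi)=a^{-2}+b^{-2}-1 .
\end{equation}
This is the equation that Jacobi \cite{Ja} solved by elliptic functions. Wegert
and Spitkovsky \cite[Section~4]{WS} use it in this form to write the vertex
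centroid, for two circles, as a sum of translates of one function, and then
locate the poles of the translates. We shall have to locate branch points.

Put $\rho(\varphi)=(a^2\cos^2\varphi+b^2\sin^2\varphi-1)^{1/2}$. On the curve
\eqref{eq.jacobi}, the partial derivatives of the left-hand side with respect to
$\psi$ and $\varphi$ are $\pm2\rho(\varphi)/(ab)$ and $\pm2\rho(\psi)/(ab)$.
Hence passing from a side to the next one preserves $d\varphi/\rho(\varphi)$.
Let $u$ be a multiple of $\int_0^\varphi d\varphi/\rho$, normalized so that a
full turn increases $u$ by $1$. A half turn increases it by $1/2$. The side $u$
is then followed by the side $u+\delta$, where $\delta\in(0,1/2)$ is a reduced
fraction with denominator $n$. So a polygon consists of the sides $u+k/n$, with
$k\in\Z_n:=\Z/n\Z$. If $n$ is $3$, $4$ or $6$, then $\delta=1/n$ and the polygons
are convex.

The function $s(u)=\mathrm{e}^{\ii\varphi(u)}$ satisfies
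\begin{equation}\label{eq.ode}
s(u+\tfrac12)=-s(u),\qquad (s')^2=-C\,(s^2-\kappa^2)(1-\kappa^2s^2),
\end{equation}
where $C>0$, and $\kappa\in[0,1)$ is given by
$2\kappa^2/(1+\kappa^4)=(b^2-a^2)/(a^2+b^2-2)$. Complex values of $s$ parametrize
the complex tangents of $\gamma$. Those which also touch $\Gamma$ correspond to
$s=\pm\kappa$ and $s=\pm1/\kappa$.

If $\kappa>0$, then $s$ is an elliptic function of order two. Its period lattice
$\Lambda$ satisfies $\Lambda\cap\R=\Z$, and $s(\omega-u)=s(u)$ for some
$\omega\in\C$. If $\kappa=0$, then $s=\mathrm{e}^{2\pi\ii u}$ and we put
$\Lambda=\Z$. In both cases the field
\[
\K:=\C(s,s')
\]
is invariant under translations of $u$. The preimage in $\C/\Lambda$ of the unit
circle $\T$ under $s$ consists of $\R/\Z$ and, if $\kappa>0$, of $\omega-\R/\Z$.
It is invariant under real translations, and hence so is
\[
E_+:=\{u\in\C/\Lambda:\ |s(u)|<1\}.
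\]

Let the side $u$ run from $P(u)$ to $P(u+\delta)$. Denote its midpoint by $m(u)$,
its length by $l(u)$, and its direction by $e(u)\in\T$. The endpoints are found from
a quadratic equation over $\C(s)$ whose discriminant is $(s')^2$, up to a square
factor. Therefore
\begin{equation}\label{eq.side}
P(u)=m-s'h,\qquad P(u+\delta)=m+s'h,\qquad l=s'\,g(s)\,e,
\end{equation}
where the coordinates of $m$ and of $h=(h_1,h_2)$ are rational functions of $s$,
and $g=2(h_1-\ii h_2)$.

\begin{lem}\label{lem.B}
We have $e^2=B(s)$, where
\[
B(s)=c\,\frac{s-\alpha}{1-\overline\alpha s}\cdot\frac{s-\beta}{1-\overline\beta s},
\qquad |c|=1,\quad |\alpha|,|\beta|<1 .
\]
If $\alpha=\beta$, then $\gamma$ is a circle. If $\alpha\ne\beta$ and
$\{\alpha,\beta\}=\{\kappa,-\kappa\}$, the ellipses are confocal. If
$\beta=-\alpha$, they are concentric.
\end{lem}

\begin{proof}
The side lies on a line $\xi x+\eta y+\zeta=0$ whose coefficients are real
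trigonometric polynomials in $\varphi$ of degree at most one. So
$e^2=-(\xi+\ii\eta)/(\xi-\ii\eta)$ is a rational function of $s$ of degree at
most two. It maps $\T$ to $\T$ with winding number two, and thus is a Blaschke
product of degree two.

Its zeros correspond to the tangents of $\gamma$ of the form $x+\ii y=f$.
By Pl\"ucker's description of foci, such a line touches an ellipse exactly when
the complex number $f$ is a focus. This gives the first two implications.
If $\beta=-\alpha$, then $B(-s)=B(s)$. So $\Phi$ takes parallel tangents of
$\gamma_0$ to parallel lines. It is then affine, and the ellipses are concentric.
\end{proof}

Now map $\Gamma$ affinely onto $\T$, and let $z(u)$ be the image of $P(u)$.
The following fact is well known; see \cite{DGSV} for convex polygons.

\begin{lem}\label{lem.fibres}
There is a rational function $\Theta$ of degree $n$ with $\Theta(\T)=\T$ whose
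fibers over $\T$ are the vertex sets $\{z(u+k/n):k\in\Z_n\}$.
\end{lem}

\begin{proof}
Let $t(u)=\prod_k z(u+k/n)$. Suppose that $\kappa>0$. A generic complex point of
$\Gamma$ lies on two tangents of $\gamma$, and by \eqref{eq.side} the tangent and
the point $P(u)$ determine $s$ and $s'$. So $z$ has order two. Also by
\eqref{eq.side}, both $z$ and $t$ are invariant under $u\mapsto\omega+\delta-u$.
Since $t$ has order at most $2n$, we get $t=\Theta(z)$ with $\deg\Theta\le n$.
For $\kappa=0$ this holds because $z$ is a M\"obius function of $s$. The argument
of $t$ is strictly monotone on $\R$, and $\Theta$ has the same value at the $n$
vertices of a polygon. The assertion follows.
\end{proof}

We shall work in homogeneous coordinates. For $k\in\Z_n$ put
\[
l_k(u)=l(u+k/n),\qquad M_k(u)=\big(m(u+k/n),1\big),\qquad v_k=l_kM_k .
\]
Then $G$ is represented by the vector
\[
A=\sum_{k\in\Z_n}v_k .
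\]

\begin{lem}\label{lem.span}
For each real $u$ the vectors $M_k(u)$ span $\R^3$. If $j\ne k$, then $M_j$ and
$M_k$ are not identically proportional.
\end{lem}

\begin{proof}
An affine function that vanishes at all midpoints has opposite values at
consecutive vertices. If it is not zero, the vertices lie on two lines, so
$n\le4$. But then the polygon is convex, and its midpoints are not collinear.
Further, two different chords of $\Gamma$ can share their midpoint only at the
center of $\Gamma$, and not all tangents of $\gamma$ pass through that point.
\end{proof}

\section{Sign changes of side lengths}\label{sec.signs}

In this section we assume that none of (a), (b), (c) holds. Let
$\LL=\K(l_0,\ldots,l_{n-1})$, a field of functions meromorphic near the real
axis. An automorphism of $\LL$ that fixes $\C$ takes $A$ to a vector satisfying the
same polynomial equations. We want to produce many such vectors.

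Since $l_k^2\in\K$, an automorphism of $\LL$ over $\K$ changes the signs of the
$l_k$ with $k$ in some set $T\subset\Z_n$, and fixes the others. We call such a
set a \emph{flip}. The flips form a group under symmetric difference, and
translates of flips are flips.

By \eqref{eq.side} and Lemma~\ref{lem.B}, $l^2$ is $B(s)$ times a square in $\K$.
We have $\alpha\neq\beta$, and $s$ takes the values $\pm\kappa$ doubly or, for
$\kappa=0$, not at all. So the points of $E_+$ where $l^2$ has odd order form the set
\[
D=s^{-1}\big(\{\alpha,\beta\}\setminus\{\kappa,-\kappa\}\big).
\]
It is not empty, because the ellipses are not confocal. For every $w\in E_+$,
\[
S_w=\{k\in\Z_n:\ w+k/n\in D\}
\]
is a flip. To see this, embed $\LL$ in the field of Laurent series in
$\sqrt{u-w}$ and change the sign of this root.

One configuration needs separate treatment. We call the pair of ellipses
\emph{special} if $n$ is even, $\kappa>0$, and $\{\alpha,\beta\}$ is
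$\{0,\kappa\}$ or $\{0,-\kappa\}$. For even $n$ we write $n=2N$.

\begin{lem}\label{lem.flip}
If the pair is special, then $S=\{0,N\}$ is a flip. Otherwise there is a flip $S$
with one, two or four elements, of the form
\[
\{0\},\qquad\{0,p\}\qquad\text{or}\qquad\{0,p,q,p+q\},
\]
where $p$ and $q$ have order at least three in $\Z_n$.
\end{lem}

\begin{proof}
Among the zeros of $B$ different from $\pm\kappa$ choose one, non-zero if
possible, and call it $\alpha$. Let $s(w)=\alpha$, so that $0\in S_w$. For a
special pair $D=\{w,w+\frac12\}$, and $S_w=\{0,N\}$.

Conversely, suppose that $n=2N$ and $N\in S_w$. Then
$-\alpha\in\{\alpha,\beta\}$ by \eqref{eq.ode}. Since (c) fails,
$\beta\ne-\alpha$, so $\alpha=0$. Our choice of $\alpha$ now gives $\kappa>0$ and
$\beta=\pm\kappa$, and the pair is special.

For a non-special pair, then, $S_w$ has no element of order two, and we are done
if $|S_w|\le2$. Otherwise $\kappa>0$, and $D$ consists of four points
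$w,\omega-w,w',\omega-w'$. If $|S_w|=3$, the remaining point of $D$ gives the
flip $\{0\}$. If $|S_w|=4$, write $w'=w+p/n$ and $\omega-w'=w+q/n$. Then
$\omega-w=w+(p+q)/n$.
\end{proof}

Note that $p\ne\pm q$ in the third case, because $S$ has four elements.

\begin{lem}\label{lem.indep}
Suppose that the pair is not special. Then $l_0,\ldots,l_{n-1}$ are linearly
independent over $\K$. In every relation
\[
c_0+\sum_{j<k}c_{jk}\,l_jl_k=0
\]
with coefficients in $\K$, we have $c_{jk}=0$ whenever $8(j-k)\ne0$ in $\Z_n$.
\end{lem}

\begin{proof}
Non-zero square roots of elements of $\K$ are linearly independent over $\K$ if
no quotient of two of them lies in $\K$. If $\prod_{k\in R}l_k\in\K$, then $R$
meets every translate of $S$ in an even number of points. So it is enough to
prove the following claim: \emph{a non-empty set $R\subset\Z_n$ with this parity
property has at least three elements, and if it has four, then $8(j-k)=0$ for all
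$j,k\in R$.}

For $S=\{0\}$ there is no such set. If $R$ is invariant under translation by an
element of order at least three, the claim holds, since for $|R|=4$ the set $R$
must be a coset of a subgroup of order four. This covers $S=\{0,p\}$.

Let $S=\{0,p,q,p+q\}$ and $H=\langle p,q\rangle$. The intersections of $R$ with
the cosets of $H$ inherit the parity property. If the claim holds for them, it
holds for $R$, since a set of at most four elements then meets only one coset.
So we may assume that $R\subset H$, that $|R|\le4$, and that $R$ is invariant
under neither $p$ nor $q$. Let $\chi$ be its indicator function, taken modulo two.
The parity property says that $\chi(k)+\chi(k+p)$ has period $q$, or equivalently
that $\chi(k)+\chi(k+q)$ has period $p$.

Suppose first that one of $p,q$ generates $H$, say $q$. Then
$\chi(k)+\chi(k+p)=1$ on $H$, so $|H|=2|R|$. Since $H$ contains the five elements
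$0,\pm p,\pm q$, either $|R|=3$, or $|R|=4$ and $|H|=8$. This is the claim.

Suppose now that neither generates $H$. Call the cosets of $\langle p\rangle$ in
$H$ rows. Translation by $q$ takes the pattern of $\chi$ on a row either to the
pattern on the next row or to its complement. As $R$ is not $p$-invariant, $\chi$
is non-constant on some row, hence on every row. As $R$ is not $q$-invariant,
some two consecutive rows are complementary, and together they contain $\ord p$
points of $R$. So $\ord p\le4$, and likewise $\ord q\le4$. The two orders differ,
because $\Z_n$ is cyclic and $\langle p\rangle\ne\langle q\rangle$. We may take
$\ord p=4$ and $\ord q=3$. Then the third row contains a fifth point of $R$,
which is impossible.
\end{proof}

The second assertion of this lemma is empty for $n=4$ and $n=8$. These values
behave like the special pairs.

\begin{lem}\label{lem.half}
Suppose that the pair is special, or that $n\in\{4,8\}$. For every choice of
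$\varepsilon_k=\pm1$, each of the vectors
\begin{equation}\label{eq.conj}
\sum_{k=0}^{N-1}\varepsilon_k\,(v_k+v_{k+N}),\qquad
\sum_{k=0}^{N-1}\varepsilon_k\,(v_k-v_{k+N})
\end{equation}
is the image of $A$ under an automorphism of $\LL$ that fixes $\C$.
\end{lem}

\begin{proof}
It suffices to show that $\{0,N\}$ is a flip and that one vector of the second
kind is an image of $A$. The translates of $\{0,N\}$ then give all the others.

Let the pair be non-special, with $n\in\{4,8\}$. Identify $T\subset\Z_n$ with
$\sum_{k\in T}x^k$ in the ring
$\mathbb{F}_2[x]/(x^n-1)=\mathbb{F}_2[x]/(1+x)^n$. The flips form an ideal, and
$S$ is $1$, $1+x^p$ or $(1+x^p)(1+x^q)$. Up to a unit, $1+x^p$ equals $1+x$ for
odd $p$, and $(1+x)^2$ for $p\equiv2\pmod 4$. If $n=4$, then $p$ is odd and the
third form does not occur. If $n=8$, then $p$ and $q$ are not both even. So the
ideal contains $(1+x)^{N-1}=1+x+\cdots+x^{N-1}$ and $(1+x)^N=1+x^N$, as required.

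Let the pair be special. Then $\{0,N\}$ is a flip, and by \eqref{eq.ode}
\[
B(s)B(-s)=c^2s^2\,\frac{s^2-\kappa^2}{1-\kappa^2s^2}
=-\frac{c^2}{C}\Big(\frac{s\,s'}{1-\kappa^2s^2}\Big)^2 .
\]
With \eqref{eq.side}, this shows that $l_0l_N$ is $s'$ times a rational function
of $s$. The substitution $u\mapsto\omega-u$ fixes $s$ and changes the sign of
$s'$. It is thus an automorphism of $\K$ under which
\[
M_k\mapsto M_{-k},\qquad l_k^2\mapsto l_{-k}^2,\qquad
l_kl_{k+N}\mapsto-\,l_{-k}\,l_{-k+N}.
\]
It extends to an automorphism $\tau$ of $\LL$, the splitting field of
$\prod_k(Y^2-l_k^2)$, and
\begin{equation}\label{eq.tau}
\tau(v_k+v_{k+N})=\pm(v_{-k}-v_{-k+N}).
\end{equation}
So $\tau(A)$ is of the second kind.
\end{proof}

\section{Proof of the classification theorem}\label{sec.main}

We first show that each condition of Theorem~\ref{thm.main} is sufficient.
In case (c) the map $\Phi$ is affine, and $u\mapsto u+\frac12$ is the reflection
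in the common center. It preserves every polygon, so $G$ is that center.

In case (a) put the origin at the center of $\gamma$, and let $r$ be the radius.
The triangle spanned by the origin and a side has signed area $rl/2$ and centroid
$2m/3$. So the area centroid is $2G/3$, and the theorem of Schwartz and Tabachnikov
quoted in the introduction applies.

In case (b) let $\Gamma$ and $\gamma$ have squared semi-axes $a_1^2,a_2^2$ and
$a_1^2-\lambda,a_2^2-\lambda$. By case (a) we may assume $a_1\ne a_2$. Use the
coordinate $z=x/a_1+\ii y/a_2$. The chord with endpoints
$z,\tilde z=\mathrm{e}^{\ii(\theta\mp\vartheta)}$ has length
\[
l=2a_1a_2\,|\sin\vartheta|\,\sqrt W,\qquad
W=a_1^{-2}\cos^2\theta+a_2^{-2}\sin^2\theta,
\]
and it touches $\gamma$ exactly when $\sin^2\vartheta=\lambda W$. Thus the side
lengths are a fixed multiple of $|z-\tilde z|^2=2-z/\tilde z-\tilde z/z$. The two
neighbors $\tilde z$ of a vertex $z$ are the roots of
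\begin{equation}\label{eq.biq}
(1+c_1z^2)\,\tilde z^2+(c_0-2)\,z\tilde z+z^2+c_1=0,
\end{equation}
where $c_0=2\lambda(a_1^{-2}+a_2^{-2})$ and $c_1=\lambda(a_1^{-2}-a_2^{-2})\ne0$.
The polygons are billiard trajectories, so their perimeter is constant
(see \cite{Ta}). We have
\[
|z-\tilde z|^2(z+\tilde z)=z+\tilde z-z^2/\tilde z-\tilde z^2/z .
\]
We sum this over the sides and apply Vieta's formulas to \eqref{eq.biq}. It follows
that the coordinate of $G$ is a fixed multiple of
\[
Z(t)=\sum_{\Theta(z)=t}f(z),\qquad f(z)=2z-\frac{(2-c_0)\,z^3}{z^2+c_1},
\qquad t\in\T.
\]
The poles of $f$ are simple and lie among $\infty$ and $\pm\sqrt{-c_1}$.
Both roots of \eqref{eq.biq} satisfy $\Theta(\tilde z)=\Theta(z)$ for $z\in\T$,
hence for all $z$. In particular $\Theta(\pm\sqrt{-c_1})=\Theta(0)$. So $Z$ is a
rational function whose only possible poles are simple ones at $\Theta(0)$ and
$\Theta(\infty)$. These points are symmetric with respect to $\T$. Hence the
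coordinates $x,y$ of $G$ extend from $\T$ to rational functions with the same
property. The six functions $1,x,y,x^2,xy,y^2$ therefore lie in a space of
dimension at most five. The real or imaginary part of a linear relation between
them is the equation of a conic.

We turn to necessity. Suppose that none of (a), (b), (c) holds, and that $Q(A)=0$
for a non-zero real quadratic form $Q$ on $\R^3$. We write $Q(\cdot,\cdot)$ for the
associated bilinear form.

No non-zero complex linear form vanishes on $A$. Indeed, such a form would vanish
on all $v_k$, by Lemma~\ref{lem.indep} or Lemma~\ref{lem.half}, and this contradicts
Lemma~\ref{lem.span}. A degenerate ternary quadratic form is a product of linear
forms, so $Q$ is non-degenerate. It is indefinite, as $A(u)\ne0$ for real $u$.
There are two cases.

\medskip\noindent
\emph{Case 1: the pair is not special and $n\notin\{4,8\}$.}
We have
\begin{equation}\label{eq.expand}
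\sum_k l_k^2\,Q(M_k)+2\sum_{j<k}l_jl_k\,Q(M_j,M_k)=0 .
\end{equation}
By Lemma~\ref{lem.indep}, $Q(M_j,M_k)=0$ whenever $8(j-k)\ne0$.

If $n\ge5$, let $j=2$, except that $j=3$ for $n=16$. Then $M_0$ and $M_{j+1}$ are
both orthogonal to $M_1$ and $M_j$. By Lemma~\ref{lem.span}, for generic $u$ this
gives two mutually orthogonal planes in $\R^3$. That is impossible for a
non-degenerate form.

If $n=3$, then $M_0,M_1,M_2$ is an orthogonal basis for every real $u$. So
$Q(M_0)$ has no real zero, and it has constant sign. The functions $Q(M_k)$ are
its translates, and we have a contradiction with \eqref{eq.expand}.

\medskip\noindent
\emph{Case 2: the pair is special or $n\in\{4,8\}$.}
Now $Q$ vanishes on all vectors \eqref{eq.conj}.

If $N\le3$, consider $U=\sum_{k=0}^{N-1}(v_k-v_{k+N})$. The polygon is convex, and
a diagonal strictly separates the midpoints of the sides $0,\ldots,N-1$ from the
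other midpoints. The linear form defining this diagonal does not vanish on $U$.
So $U(u)\ne0$ for all real $u$, and $U$ stays in one nappe of the cone $Q=0$.
But $U(u+\frac12)=-U(u)$, a contradiction.

If $N\ge4$, fix one of the two signs and put $\mu_k=v_k\pm v_{k+N}$ for
$0\le k<N$. Multiply $Q(\sum\varepsilon_k\mu_k)=0$ by
$\varepsilon_i\varepsilon_j$ and sum over all choices of the $\varepsilon_k$.
This gives $Q(\mu_i,\mu_j)=0$ for $i\ne j$. The Gram determinant of
$\mu_0,\ldots,\mu_3$ is zero, so some $Q(\mu_k)$ vanishes identically. By
translation all of them do. For each real $u$ the $\mu_k$ thus span an isotropic
subspace, which has dimension at most one. As this holds for both signs, the $v_k$
span at most a plane, contrary to Lemma~\ref{lem.span}.
Theorem~\ref{thm.main} is proved.\hfill$\Box$

\section{Proof of the degree estimate}\label{sec.degree}

Assume again that none of (a), (b), (c) holds. The point $G$ is not constant, and
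its coordinates lie in $\LL$. So it is a generic point of an irreducible complex
curve $F=0$, where $F$ is a real form of degree $d$. By Theorem~\ref{thm.main},
$d\ge3$.

On the compact Riemann surface of $\LL$, each function $z(u+k/n)$ has degree at
most $2^{n+1}$. Let $\Delta$ be the sum of the divisors of zeros and of poles of
these $n$ functions, so that $\deg\Delta\le n\,2^{n+2}$. The poles of $l_k$ and
$M_k$ are bounded by $\Delta$, and those of $A$ by $2\Delta$. This gives the upper
bound in Theorem~\ref{thm.degree}.

For the lower bound we may assume $n>24$. Take $S$ from Lemma~\ref{lem.flip}, and
let $g_j$ be the automorphism belonging to the flip $S+j$. The $g_j$ generate a
group $\mathcal G$ of order $2^\nu$. We claim that
\begin{equation}\label{eq.rank}
\nu\ge n/2 .
\end{equation}
Indeed, $n-\nu$ is the dimension of the space of functions
$\chi:\Z_n\to\mathbb{F}_2$ with sum zero over every translate of $S$. It equals
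$0$ for $S=\{0\}$, and $n/\ord p$ for $S=\{0,p\}$, including $p=N$. For
$S=\{0,p,q,p+q\}$ the space is the kernel of a product of two difference
operators, so its dimension is at most $n/\ord p+n/\ord q$. The orders cannot both
be $3$, so this is at most $n/2$ unless they are $3$ and $b\in\{4,5\}$. In that case
each coset of $\langle p,q\rangle$ is a $3\times b$ array, on which $\chi$ is
determined by one row and one column. Since $b+2\le3b/2$, \eqref{eq.rank} follows.

Next we show that an element of $\mathcal G$ which fixes $G$ has flip
$T=\emptyset$ or $T=\Z_n$. For any other $T$, taking the cross product of $A$ with
its image would give
\[
\sum_{j\in T,\ k\notin T}v_j\times v_k=0 .
\]
For a non-special pair choose $j\in T$ with $j+1\notin T$. Then
$M_j\times M_{j+1}=0$ by Lemma~\ref{lem.indep}, contrary to Lemma~\ref{lem.span}.
For a special pair we have $T+N=T$. With $\mu_k=v_k+v_{k+N}$, the relation becomes
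$\sum\mu_j\times\mu_k=0$, summed over $j\in T$ and $k\notin T$ between $0$ and $N-1$.
The group $\mathcal G$ changes the signs of these $\mu_k$ independently, so every
term vanishes. Hence all $\mu_k$ are proportional. By \eqref{eq.tau}, so are all
$v_k-v_{k+N}$, and this again contradicts Lemma~\ref{lem.span}.

Let $\ell$ be the tangent of our curve at $G$. It is a line over $\LL$, with
coordinates $\nabla F(A)$. Recall that an irreducible plane curve of degree
$d\ge2$ is mapped birationally onto its dual curve, which is irreducible, is not
a line, and has degree at most $d(d-1)$; see \cite{Fi}. So $\ell$ and $G$ have the
same stabilizer in $\mathcal G$. Thus the orbit of $\ell$ has at least $2^{\nu-1}$
elements, and $g_j\ell\ne\ell$ for all $j$.

Suppose that $\ell$ and all the lines $g_j\ell$ pass through one point. Each $g_j$
interchanges $\ell$ and $g_j\ell$, so it fixes this point. Then the whole orbit of
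$\ell$ passes through it. A point lies on at most $d(d-1)$ tangents, whence
$2^{\nu-1}\le d^2$.

Otherwise there are $j$ and $k$ such that $\nabla F(A)$, $\nabla F(g_jA)$ and
$\nabla F(g_kA)$ are linearly independent. Write $g_jA=A-b_j$, where
$b_j=2\sum_{i\in S+j}v_i$. Then $Y=A$ solves the system
\[
F(Y)=F(Y-b_j)=F(Y-b_k)=0
\]
with non-zero Jacobian. The coefficients of the system involve at most eight of
the $l_i$. At least $2^{\nu-8}$ elements of $\mathcal G$ fix these, and they take
$A$ to distinct solutions with non-zero Jacobian. By B\'ezout's theorem,
$2^{\nu-8}\le d^3$.

In both cases \eqref{eq.rank} yields $d\ge2^{(\nu-8)/3}>2^{n/6-3}$.\hfill$\Box$

\section{Proof of the Garcia--Reznik conjecture}\label{sec.incenter}

Let $n=3$, and let $V_k(u)=\big(P(u+\frac{k+2}{3}),1\big)$ represent the vertex
opposite to the side $k$. The incenter is represented by $\sum l_kV_k$, and the
excenters are obtained by changing one sign in this sum.

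Suppose that $\gamma$ is neither a circle nor confocal with $\Gamma$, and that a
real quadratic form $Q$ vanishes on one of these vectors. As $n$ is odd,
Lemma~\ref{lem.indep} applies. It gives
\begin{equation}\label{eq.polar}
Q(V_j,V_k)=0\quad(j\ne k),\qquad \sum_k l_k^2\,Q(V_k)=0 .
\end{equation}
In particular $Q(V_0)Q(V_1)Q(V_2)=\det Q\cdot\det(V_0,V_1,V_2)^2$. The three
factors on the left are translates of one analytic function. If $\det Q\ne0$, this
function has constant sign on $\R$, contrary to \eqref{eq.polar}. So $\det Q=0$ and
the function vanishes identically. Then the matrix of $Q$ in the basis
$V_0,V_1,V_2$ is zero, that is, $Q=0$.

Now let the ellipses be confocal. The incenters lie on a conic by \cite{Ro}. The
exterior angle bisectors are tangent to $\Gamma$, so the excenters are the poles of
the sides with respect to $\Gamma$. They lie on the conic polar to $\gamma$.

It remains to consider a circle $\gamma$, with center $0$ and radius $r$. The
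incenter is then $0$. It is the orthocenter of the triangle of excenters, whose
nine-point circle is the circumcircle of the given triangle. So if $\Gamma$ is a
circle, the excenters lie on the circle $2\Gamma$.

Conversely, assume that the excenters lie on a conic. We regard a vertex $P$ and
the opposite excenter $J$ as complex numbers. They lie on opposite rays from $0$.
If $R$ is the circumradius and $\theta$ the angle at $P$, then
$|P|=r/\sin(\theta/2)$ and $|J|=4R\sin(\theta/2)$. Hence
\begin{equation}\label{eq.JP}
J\,\overline P=-4Rr .
\end{equation}
The point $J$ is the intersection of the lines drawn through the other two
vertices, perpendicular to their position vectors. So $J$ and $\overline J$, like
$P$ and $\overline P$, extend from $z\in\T$ to rational functions of $z$.

Since $J$ winds once around $0$, its conic is an ellipse with $0$ in the interior.
The function $J/\overline J$ has degree two on this ellipse. As a function of $z$
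it equals $P/\overline P$, which also has degree two. So $z$ parametrizes the
ellipse birationally, and $J$ has degree at most two in $z$. Thus $J\overline P$ has
degree at most four. By \eqref{eq.JP} it is a rational function of $t=\Theta(z)$,
of degree at most one because $\deg\Theta=3$. It is real and finite on $\T$, so it
is constant.

The poles of $J$ and $\overline J$ are therefore the zeros of $\overline P$ and $P$,
respectively. These two sets are disjoint, because $0\notin\Gamma$. On a
non-circular ellipse, however, $J$ and $\overline J$ would have the same poles. So
$J$ traces a circle, and by \eqref{eq.JP} so does $P$. This proves
Theorem~\ref{thm.incenter}.\hfill$\Box$

\medskip
The assumption that the ellipses are nested cannot be dropped. Conditions
\eqref{eq.polar} say that the triangle is self-polar with respect to $Q$ and that
the polynomial $Q(x,y,1)$ is harmonic. This is the classical description of the
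conics through the incenter and the excenters. The triangle with vertices
$(\sqrt2,0)$ and $(1/\sqrt2,\pm1/\sqrt2)$ is self-polar with respect to the hyperbola
$x^2-y^2=1$, and it is inscribed in the ellipse $x^2+3y^2=2$. By a classical
porism, a conic circumscribed about one self-polar triangle is circumscribed about
a one-parameter family of them. Their sides touch the polar conic, here the
ellipse $6x^2+2y^2=3$. These two ellipses intersect, are not confocal and are not
circles, yet all incenters and excenters of the family lie on the hyperbola.

\end{document}
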